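\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ld}{L^1_\delta}
\newcommand{\fh}{\widehat f}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{defi}{Definition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rmk}[defi]{Remark}

\title{\bf\scshape The Keller--Osserman condition for the spectral fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study {\it large solutions} of $(-\Delta|_\Omega)^su+f(u)=0$ in a bounded $C^{1,1}$ domain. For $f(t)=t^p$ we prove that a large solution exists if and only if $1+s<p<1/(1-s)$, that it is unique, and we compute its boundary asymptotics. For nondecreasing $f$, subsolutions obey a universal bound if and only if $\int^\infty f^{-1/(1+s)}<\infty$. This condition and a second integral condition together yield a large solution. Both are necessary unless $f$ oscillates between the two critical powers. We show that for such oscillating $f$ necessity and uniqueness can fail.
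\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded $C^{1,1}$ domain, let $\delta=\dist(\cdot,\partial\Omega)$ and let $s\in(0,1)$. The {\it spectral fractional Laplacian} $L=(-\Delta|_\Omega)^s$ is the $s$-th power of the Dirichlet Laplacian. Abatangelo and Dupaigne \cite{AD} showed that its boundary data are measured against a harmonic function $h_1$ which behaves like $\delta^{-(2-2s)}$. The boundary blow-up problem for $L$ therefore reads
\begin{equation}\label{P}
\left\{\begin{aligned}
Lu&=-f(u)&&\text{in }\Omega,\\
\frac u{h_1}&=+\infty&&\text{on }\partial\Omega .
\end{aligned}\right.
\end{equation}
For $f(t)=t^p$ and $1+s<p<1/(1-s)$ they constructed a solution bounded by $C\delta^{-2s/(p-1)}$ \cite[Theorem 7]{AD}. They conjectured that this range is optimal, and that so is the range $1+2s<p<(1+s)/(1-s)$ for the restricted fractional Laplacian \cite[Remark 8]{AD}.

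For the Laplacian, Keller \cite{K} and Osserman \cite{O} characterized the nonlinearities which admit boundary blow-up. For $L$, only sufficient conditions seem to be known. The closest work is that of Bio\v{c}i\'c and Wagner \cite{BW}, who treat a wider class of operators in dimension $N\ge3$. They obtain a minimal large solution and an upper bound for it when $1+m\le tf'(t)/f(t)\le1+M$ with $m>0$, under a growth restriction and a condition which for $L$ amounts to
\begin{equation}\label{bw}
\int_t^\infty\Big(\frac\tau{f(\tau)}\Big)^{1/s}d\tau\ \le\ Ct\Big(\frac t{f(t)}\Big)^{1/s},\qquad t\ge1 .
\end{equation}
For operators of restricted type, sufficient conditions are due to Abatangelo \cite{A2} and to Chowdhury, Vondra\v{c}ek and Wagner \cite{CVW}. For the restricted fractional Laplacian and $f(t)=t^p$, Chen, Felmer and Quaas \cite{CFQ} proved existence, together with uniqueness and nonexistence results among functions comparable to a power of $\delta$. Ben Chrouda and Ben Fredj \cite{BB} proved nonexistence in the ball for $p<1+s$, and left open the cases $1+s\le p\le1+2s$ and $p\ge(1+s)/(1-s)$.

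We prove both conjectures of \cite{AD}. For $L$ we also prove uniqueness, with no a priori assumption on the rate of blow-up, and we find the Keller--Osserman condition.

\subsection*{Main results}

If $p_\Omega$ denotes the Dirichlet heat kernel, then (see \cite{SV,AD})
\begin{equation}\label{L}
Lu(x)=PV\int_\Omega[u(x)-u(y)]J(x,y)\,dy+\kappa(x)u(x),
\end{equation}
where
\[
J(x,y)=\frac s{\Gamma(1-s)}\int_0^\infty p_\Omega(t,x,y)\frac{dt}{t^{1+s}},\qquad
\kappa(x)=\frac s{\Gamma(1-s)}\int_0^\infty\Big(1-\int_\Omega p_\Omega(t,x,y)\,dy\Big)\frac{dt}{t^{1+s}} .
\]
Write $\Ld=L^1(\Omega,\delta(x)dx)$. Formula \eqref{L} makes sense at every point for $u$ in the space $\X$ of those functions in $\Ld$ which belong to $C^{2s+\eps}_{loc}(\Omega)$ for some $\eps>0$. Throughout the paper,
\[
f\in C^{\beta}_{loc}(\R)\text{ for some }\beta\in(0,1),\quad f\text{ is nondecreasing},\quad f=0\text{ on }(-\infty,0],\quad f>0\text{ on }(0,\infty).
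\]

\begin{defi}
A function $u\in\X$ is a solution (subsolution, supersolution) if $Lu+f(u)=0$ ($\le0$, $\ge0$) at every point of $\Omega$. It is large if $u(x)/h_1(x)\to+\infty$ as $\delta(x)\to0$.
\end{defi}

Locally bounded distributional solutions in $\Ld$ are solutions in this sense, by Lemma \ref{reg} below. For powers we obtain a complete answer, proved in Section \ref{s-large}.

\begin{theo}\label{power}
Let $f(t)=t^p$ for $t>0$, with $p>0$. Problem \eqref{P} has a solution if and only if
\[
1+s<p<\frac1{1-s}.
\]
In this case the solution $u$ is unique, it dominates every nonnegative subsolution and, with $\alpha=2s/(p-1)$,
\begin{equation}\label{const}
\lim_{\delta(x)\to0}\delta(x)^\alpha u(x)=A,\qquad
A^{p-1}=-4^s\,\frac{\Gamma\big(\frac{1+\alpha}2+s\big)\,\Gamma\big(1-\frac\alpha2\big)}{\Gamma\big(\frac{1+\alpha}2\big)\,\Gamma\big(1-s-\frac\alpha2\big)} .
\end{equation}
If $p\ge1/(1-s)$, the only nonnegative subsolution is $0$.
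\end{theo}

For general $f$, set $\theta=1/(1+s)$ and $q=1/(1-s)$. The two ends of the range above become the conditions
\begin{gather}
\int_1^\infty f(t)^{-1/(1+s)}\,dt<\infty,\tag{KO}\label{KO}\\
\int_1^\infty f(t)\,t^{-1-q}\,dt<\infty.\tag{M}\label{M}
\end{gather}
The second says that $f(h_1)\in\Ld$, and appears in \cite[Theorem 6]{AD}. Correspondingly, define
\[
K(t)=\int_t^\infty f^{-\theta},\qquad
\Psi(d)=\inf_{t>0}\big\{t+d^{-2}K(t)^{1+1/s}\big\},\qquad
\fh(t)=\int_1^\infty f(\lambda t)\,\lambda^{-1-q}\,d\lambda .
\]
In Section \ref{s-upper} we show that \eqref{KO} is exactly the condition for a universal bound. No convexity or doubling property of $f$ is required.

\begin{theo}\label{ko}
\begin{enumerate}
\item If \eqref{KO} holds, there is $C=C(N,s,\Omega,f)$ such that every nonnegative subsolution satisfies
\[
\|u\|_{\Ld}\le C,\qquad u\le C\Psi(\delta),\qquad f(u)\le C\delta^{-2s}\Psi(\delta).
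\]
\item If \eqref{KO} fails, then for every $T>0$ there is a subsolution $u\ge T$.
\end{enumerate}
\end{theo}

The next theorem, proved in Section \ref{s-large}, involves the following alternative:
\begin{align}
f(\lambda t)&\le C\lambda^\gamma f(t)\quad\text{for all }\lambda,t\ge1,\text{ with some }\gamma<1/(1-s),\tag{H1}\label{H1}\\
f(\lambda t)&\ge c\lambda^\gamma f(t)\quad\text{for all }\lambda,t\ge1,\text{ with some }\gamma>1+s.\tag{H2}\label{H2}
\end{align}
Since $1+s<1/(1-s)$, every regularly varying $f$ satisfies at least one of the two.

\begin{theo}\label{large}
\begin{enumerate}
\item If \eqref{KO} and \eqref{M} hold, then \eqref{P} has a solution, which lies below every large supersolution.
\item Assume \eqref{H1} or \eqref{H2}. Then \eqref{P} has a solution if and only if \eqref{KO} and \eqref{M} hold. Every solution of \eqref{P} satisfies
\[
f(u)\asymp\delta^{-2s}\Psi(\delta)\quad\text{under \eqref{H1}},\qquad\qquad
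\fh(u)\asymp\delta^{-2s}u\quad\text{under \eqref{H2}}.
\]
\item Assume \eqref{H1} or \eqref{H2}, and let $f$ be convex. Then the solution of \eqref{P}, if it exists, is unique and dominates every nonnegative subsolution.
\end{enumerate}
\end{theo}

\begin{rmk}\rm
If $f(t)=t^{1+s}\ln^at$ for large $t$, then \eqref{P} is solvable exactly when $a>1+s$, and $u\asymp\delta^{-2}|\ln\delta|^{-(a-1)/s}$ near $\partial\Omega$. None of these nonlinearities satisfies \eqref{bw}. The range $s<a\le1+s$ shows that the condition $\int^\infty(t/f(t))^{1/s}dt<\infty$, which scaling suggests, is not sufficient. If $f(t)=t^q\ln^{-a}t$ for large $t$, then \eqref{P} is solvable exactly when $a>1$, and $u\asymp\delta^{-(2-2s)}|\ln\delta|^{(a-1)(1-s)/s}$ near $\partial\Omega$.
\end{rmk}

One would like to remove the alternative from Theorem \ref{large}. In Section \ref{s-osc} we show that this is impossible, and that the inequalities on $\gamma$ must be strict.

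\begin{theo}\label{ball}
Let $\Omega$ be a ball.
\begin{enumerate}
\item If \eqref{KO} fails, then for every $m>0$ there is a positive radial solution with $\|u\|_{\Ld}=m$.
\item If moreover \eqref{M} fails and $f(t)\le Ct^q$ for $t\ge1$, all these solutions are large.
\end{enumerate}
In particular, there is a convex $f$ with $1+s\le tf'(t)/f(t)\le1/(1-s)$ for $t>0$, for which \eqref{KO} and \eqref{M} both fail and \eqref{P} has a continuum of solutions.
\end{theo}

We do not characterize solvability for every $f$ which violates both \eqref{H1} and \eqref{H2}. Finally, the Appendix settles the conjecture for the restricted operator.

\begin{theo}\label{restr}
Let $p>0$. Suppose that $u\in L^1(\Omega)\cap C^{2s+\eps}_{loc}(\Omega)$ is nonnegative, vanishes outside $\Omega$, solves $(-\Delta)^su=-u^p$ in $\Omega$, and that $\delta^{1-s}u\to+\infty$ at $\partial\Omega$. Then $1+2s<p<(1+s)/(1-s)$.
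\end{theo}

Some of our tools are borrowed. The approximation of \eqref{P} by problems with finite boundary data is that of \cite{A2,AD,BW}. The convexity argument in Lemma \ref{mv} is due to Marcus and V\'eron \cite{MV}. Testing against cut-off functions and touching with paraboloids are standard devices. The new ingredients are the weighted inequality of Proposition \ref{key} and the differential inequalities for level sets in Propositions \ref{fast} and \ref{lower}.

\section{Kernel estimates and comparison}\label{s-prel}

The letters $C,c$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$. Let $G(x,y)=\Gamma(s)^{-1}\int_0^\infty p_\Omega(t,x,y)t^{s-1}dt$ be the Green function of $L$ and $\G g=\int_\Omega G(\cdot,y)g(y)\,dy$. We use the following known estimates (see \cite{S,AD,B}):
\begin{gather}
p_\Omega(t,x,y)\le C\Big(1\wedge\frac{\delta(x)\delta(y)}t\Big)t^{-N/2}e^{-c|x-y|^2/t},\qquad t>0,\label{heat}\\
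J(x,y)\asymp\frac1{|x-y|^{N+2s}}\Big(1\wedge\frac{\delta(x)\delta(y)}{|x-y|^2}\Big),\qquad
G(x,y)\asymp\frac1{|x-y|^{N-2s}}\Big(1\wedge\frac{\delta(x)\delta(y)}{|x-y|^2}\Big).\label{JG}
\end{gather}
We also take the following facts from \cite[Sections 2--5]{AD}. If $\psi\in C_c^\infty(\Omega)$, then $|L\psi|\le C_\psi\delta$ and $\G\psi\in C^\infty(\Omega)$. The operator $\G$ is bounded on $\Ld$, and $L\G g=g$ in distributions for $g\in\Ld$. The function $h_1$, which is the Poisson integral of the surface measure, satisfies $Lh_1=0$ and $h_1\asymp\delta^{2s-2}$. By the symmetry of $J$, one has $\int uL\psi=\int\psi Lu$ for $u\in\X$ and $\psi\in C_c^\infty(\Omega)$.

Let $J_0$ be the kernel of $(-\Delta)^s$ in $\R^N$ and $R=J_0-J$. The parabolic maximum principle gives
\begin{equation}\label{diff}
0\le(p_{\R^N}-p_\Omega)(t,x,y)\le C\min\{t\delta(x)^{-N-2},\delta(x)^{-N}\},
\end{equation}
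so that $0\le R(x,y)\le C\delta(x)^{-N-2s}$. Since $\kappa(x)=\int_{\R^N\setminus\Omega}J_0(x,y)\,dy+\int_\Omega R(x,y)\,dy$, we get $c\le\kappa\le C\delta^{-2s}$. The same identity shows that, for a ball $B\subset\subset\Omega$ and $x\in B$,
\begin{equation}\label{split}
Lu(x)=(-\Delta)^s(u\one_B)(x)+\int_BR(x,y)u(y)\,dy-\int_{\Omega\setminus B}J(x,y)u(y)\,dy .
\end{equation}
Moreover, if $\rho\le\delta(x)/2$ and $|w(y)-\xi\cdot(y-x)|\le a|y-x|^2$ in $B(x,\rho)$, then the symmetry of $J_0$ and the bound on $R$ give
\begin{equation}\label{local}
\Big|PV\int_{B(x,\rho)}w(y)J(x,y)\,dy\Big|\le C\big(|\xi|\rho^{1-2s}+a\rho^{2-2s}\big).
\end{equation}

For small $\sigma$, the level sets $\{\delta=\sigma\}$ are uniformly bi-Lipschitz images of $\partial\Omega$. We may thus fix $\eps_0\in(0,1/8]$ with the following property. Given $x\in\Omega$, we always write
\[
d=\delta(x),\qquad r=r_x=\eps_0d .
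\]
Then, for $k>N-1$,
\begin{equation}\label{layer}
\int_{\{\delta=\sigma\}}(d+|x-y|)^{-k}\,dS(y)\asymp d^{N-1-k},\qquad0<\sigma\le r,
\end{equation}
and the upper bound holds for all $\sigma\le\sigma_0(\Omega)$. For $\rho>0$ we fix $\eta_\rho\in C_c^\infty(\Omega)$ such that $0\le\eta_\rho\le1$, $\eta_\rho=1$ on $\{\delta\ge\rho\}$, $\eta_\rho=0$ on $\{\delta\le\rho/2\}$ and $|D^k\eta_\rho|\le C\rho^{-k}$ for $k=1,2$.

\begin{lem}\label{reg}
Let $u\in\Ld$ solve $Lu=g$ in distributions and let $\omega\subset\subset\omega'\subset\subset\Omega$. For all small $\eps>0$,
\[
\|u\|_{C^\eps(\omega)}\le C\big(\|g\|_{L^\infty(\omega')}+\|u\|_{\Ld}\big),\qquad
\|u\|_{C^{2s+\eps}(\omega)}\le C\big(\|g\|_{C^\eps(\omega')}+\|u\|_{\Ld}\big).
\]
\end{lem}
\begin{proof}
This is in \cite[Section 3]{AD}, where the proof needs $N\ge3$, as observed in \cite{BW}. In any dimension, use \eqref{split}, which remains true in distributions. By \eqref{heat}, \eqref{diff} and the interior gradient estimate for the heat equation, its last two terms are Lipschitz on any smaller concentric ball, with norm at most $C\|u\|_{\Ld}$. The claim then follows from the interior estimates for $(-\Delta)^s$, for which see \cite[Chapter 2]{FR}.
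\end{proof}

\begin{lem}[Comparison]\label{comp}
If $v$ is a subsolution, $u$ is a supersolution and $\limsup_{\delta\to0}(v-u)/h_1\le0$, then $v\le u$. A nonnegative supersolution is either positive or identically zero. In particular, large supersolutions have a positive minimum.
\end{lem}
\begin{proof}
For $\eps>0$, the function $v-u-\eps h_1$ tends to $-\infty$ at $\partial\Omega$. At a positive maximum we would have $0<L(v-u-\eps h_1)\le f(u)-f(v)\le0$. Hence $v\le u$. If a nonnegative supersolution vanishes at $x$, then $0\le Lu(x)=-\int_\Omega uJ(x,\cdot)$, so $u\equiv0$.
\end{proof}

The influence of the boundary layer on the point $x$ is measured by
\[
\T_x(u)=\int_{\{\delta<r\}}u(y)J(x,y)\,dy .
\]
By \eqref{JG},
\begin{equation}\label{Jfar}
J(z,y)\asymp d\,\delta(y)\,(d+|x-y|)^{-N-2-2s}\qquad\text{for }z\in B(x,d/2),\ \delta(y)<r .
\end{equation}

\begin{lem}\label{touch}
Let $u\in\X$ be nonnegative and $x\in\Omega$.
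\begin{enumerate}
\item There is $z\in B(x,d/4)$ such that $u(z)\le u(x)$ and $Lu(z)\le Cd^{-2s}u(x)-c\,\T_x(u)$.
\item If $u\le\Lambda$ on $\{\delta\ge r\}$, with $\Lambda>0$, there is $z\in B(x,d/4)$ such that $u(z)\ge u(x)$ and $-Lu(z)\le Cd^{-2s}\Lambda+C\,\T_x(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\phi(y)=32|y-x|^2/d^2$. For the first claim, let $z$ minimize $u+u(x)\phi$ on $\overline{B(x,d/2)}$, taking $z=x$ if $u(x)=0$. Then $u(z)\le u(x)$ and $\phi(z)\le1$, so $|z-x|<d/4$. In $B(z,d/4)$ we have $u(z)-u(y)\le u(x)[\phi(y)-\phi(z)]$. By \eqref{local}, this ball contributes at most $Cd^{-2s}u(x)$ to $Lu(z)$. The rest of $Lu(z)$ is at most $Cd^{-2s}u(z)-\int_{\{\delta<r\}}uJ(z,\cdot)$, and we conclude by \eqref{Jfar}.

For the second claim, let $z$ maximize $u-\Lambda\phi$ on the same ball. Then $u(z)\ge u(x)$ and again $\phi(z)\le1$. By \eqref{local}, the ball $B(z,d/4)$ contributes at most $Cd^{-2s}\Lambda$ to $-Lu(z)$. The rest is at most $\int_{\Omega\setminus B(z,d/4)}uJ(z,\cdot)\le Cd^{-2s}\Lambda+C\,\T_x(u)$.
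\end{proof}

Since $f$ is nondecreasing, the first claim shows that every nonnegative supersolution satisfies
\begin{equation}\label{tail}
f(u(x))+Cd^{-2s}u(x)\ \ge\ c\,\T_x(u).
\end{equation}

\section{Upper bounds}\label{s-upper}

Given $x\in\Omega$, define a weight and a measure by
\[
P(y)=d\,(d+|x-y|)^{2s-N-2},\qquad d\mu(y)=d^{2-2s}\,\delta(y)P(y)\,\one_{\{\delta<r\}}(y)\,dy .
\]
By \eqref{layer},
\begin{equation}\label{mu}
\mu(\{\delta<\rho\})\le C\rho^2\qquad\text{for all }\rho>0 .
\end{equation}

\begin{prop}\label{key}
There is $C=C(N,s,\Omega)$ such that every nonnegative subsolution satisfies
\begin{equation}\label{keyineq}
d^{2-2s}u(x)+\int_{\{\delta\ge\rho\}}f(u)\,d\mu\ \le\ C\rho^{-2s}\int_{\{\delta<\rho\}}u\,d\mu,\qquad0<\rho\le r .
\end{equation}
\end{prop}
\begin{proof}
Take $g\in C_c^\infty(B(x,d/8))$ with $g\ge0$ and $\int g=1$, and let $\varphi=\G g$. We first claim that
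\begin{equation}\label{phi}
\varphi\asymp\delta P,\qquad|\nabla\varphi|\le CP\qquad\text{in }\{\delta\le d/4\}.
\end{equation}
If $x'\in B(x,d/8)$ and $\delta(y)\le d/4$, then $|x'-y|\asymp d+|x-y|$, and the first estimate follows from \eqref{JG}. For the second, combine \eqref{heat} with the gradient estimate for the heat equation in a cylinder of radius $\frac12(\delta(y)\wedge\sqrt t)$. This gives $|\nabla_yp_\Omega(t,x',y)|\le Cd\,t^{-1-N/2}e^{-c|x'-y|^2/t}$, which we integrate against $t^{s-1}dt$.

Let $\eta=\eta_\rho$. Then $\eta\varphi\in C_c^\infty(\Omega)$ and
\[
L(\eta\varphi)=g+I,\qquad I(y)=PV\int_\Omega[\eta(y)-\eta(z)]\,\varphi(z)J(y,z)\,dz .
\]
Clearly $I\ge0$ in $\{\delta\ge\rho\}$. We claim that
\begin{equation}\label{I}
|I(y)|\le C\rho^{-2s}\delta(y)P(y)\qquad\text{if }\delta(y)<\rho .
\end{equation}
Consider first the ball $B(y,\rho/8)$. It does not contribute if $\delta(y)<\rho/4$. Otherwise \eqref{phi} gives, in this ball,
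\[
\big|[\eta(y)-\eta(z)]\varphi(z)+\varphi(y)\nabla\eta(y)\cdot(z-y)\big|\le C\rho^{-1}P(y)|z-y|^2 .
\]
By \eqref{local}, the contribution is then at most $C\rho^{1-2s}P(y)\le C\rho^{-2s}\delta(y)P(y)$.

For the remaining part, it suffices to bound the integral of $G(x',z)J(y,z)$ over $\{|z-y|\ge\rho/8\}$, uniformly in $x'\in B(x,d/8)$. On this set $\delta(z)\le9|z-y|$. Put $\ell=|x'-y|$, so that $\ell\ge\rho$, and recall that $J(y,z)\le C\delta(y)\delta(z)|y-z|^{-N-2-2s}$. Where $|z-x'|\ge\ell/2$ we have $G(x',z)\le C\delta(z)P(y)$. There the integrand is at most $C\delta(y)P(y)|y-z|^{-N-2s}$, which gives the required bound. Where $|z-x'|<\ell/2$ we have $|y-z|\ge\ell/2$, and $G(x',z)\delta(z)\le Cd|x'-z|^{2s-N}$ by \eqref{JG}. This region contributes at most
\[
C\delta(y)\,\ell^{-N-2-2s}\,d\,\ell^{2s}\le C\ell^{-2s}\delta(y)P(y).
\]
This proves \eqref{I}. Testing $Lu+f(u)\le0$ against $\eta\varphi$, we get
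\[
\int_\Omega ug+\int_{\{\delta\ge\rho\}}f(u)\varphi\ \le\ C\rho^{-2s}\int_{\{\delta<\rho\}}u\,\delta P .
\]
Now use \eqref{phi}, let $g$ concentrate at $x$ and multiply by $d^{2-2s}$.
\end{proof}

We record two consequences. The choice $\rho=r$ gives
\begin{equation}\label{mean}
u(x)\le Cd^{-2}\int u\,d\mu\le Cd^{-N-1}\|u\|_{\Ld}.
\end{equation}
Next, \eqref{mu}, \eqref{keyineq} and Chebyshev's inequality give
\begin{equation}\label{weak}
\mu(\{u>t\})\le C\rho^2+\frac{C}{\rho^{2s}f(t)}\int_{\{\delta<\rho\}}u\,d\mu\qquad\text{for all }\rho,t>0 .
\end{equation}
For $\rho>r$ this follows from \eqref{mu} alone.

\subsection{Proof of Theorem \ref{ko}}

{\it Proof of 1.} Let $M=\int u\,d\mu$. It is finite because $u\in\Ld$, and we may assume $M>0$. Choosing $\rho^{2+2s}=M/f(t)$ in \eqref{weak} gives $\mu(\{u>t\})\le C(M/f(t))^\theta$. Hence, for every $T>0$,
\[
M=\int_0^\infty\mu(\{u>t\})\,dt\le CTd^2+CM^\theta K(T).
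\]
By Young's inequality, $M\le CTd^2+CK(T)^{1+1/s}$. Thus $M\le Cd^2\Psi(d)$, and $u(x)\le C\Psi(d)$ by \eqref{mean}.

For one fixed $x$, the density of $\mu$ is at least $c\delta$ on $\{\delta<r\}$. So the bound on $M$ and the pointwise bound give $\|u\|_{\Ld}\le C$.

The function $\Psi$ is nonincreasing and $\Psi(r)\le\eps_0^{-2}\Psi(d)$, so $u\le C\Psi(d)$ on $\{\delta\ge r\}$. By \eqref{Jfar}, $\T_x(u)\le Cd^{-2-2s}M\le Cd^{-2s}\Psi(d)$. The second part of Lemma \ref{touch} yields $f(u(x))\le f(u(z))\le-Lu(z)\le Cd^{-2s}\Psi(d)$.

\medskip\noindent
{\it Proof of 2.} Let $\rho_k=2^{2-k}\diam\Omega$ and $\chi_k=1-\eta_{\rho_k}$ for $k\ge1$, so that $\chi_1\equiv1$. By \eqref{local}, $L\chi_k\le C\delta^{-2s}$ in $\Omega$. If $d\ge\rho_k$, then $\chi_k(x)=0$, and \eqref{Jfar} and \eqref{layer} give
\[
L\chi_k(x)\le-\int_{\{\delta<\eps_0\rho_k\}}J(x,y)\,dy\le-c\rho_k^2\,d^{-2-2s}.
\]
Given $0=t_0\le t_1\le\dots$ such that $a_k:=4^{-k}(t_k-t_{k-1})$ is summable, let $u=\sum_{k\ge1}(t_k-t_{k-1})\chi_k$. The sum is locally finite, $u\ge t_1$, and $u\in\Ld$ because $\|\chi_k\|_{\Ld}\le C4^{-k}$. In $\{\rho_{i+1}\le\delta<\rho_i\}$ we have $u\le t_i$ and
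\begin{equation}\label{sub}
Lu+f(u)\le f(t_i)+C_14^{si}t_i-c_14^{(1+s)i}\sum_{k>i}a_k .
\end{equation}
Fix $m>0$ and write $m_i=m-\sum_{k\le i}a_k$. We choose $t_i\ge t_{i-1}$ recursively so that
\begin{equation}\label{rec}
f(t_i)+C_14^{si}t_i=c_14^{(1+s)i}m_i .
\end{equation}
This is possible. Indeed, for $t_i=t_{i-1}$ the left side does not exceed the right side, by the previous step (trivially if $i=1$). As $t_i$ grows, the left side increases and the right side decreases to $-\infty$.

By \eqref{rec}, $m_i\ge0$. Hence $\sum a_k\le m$ and $\sum4^{-i}t_i=\frac43\sum a_k<\infty$. Suppose that $\lim m_i>0$. Since $4^{-i}t_i\to0$, \eqref{rec} gives $f(t_i)\ge c4^{(1+s)i}$ for large $i$. Then $t_i\to\infty$ and $\int_{t_i}^{t_{i+1}}f^{-\theta}\le C4^{-i}t_{i+1}$. The last quantity is summable, so \eqref{KO} would hold.

Therefore $m_i=\sum_{k>i}a_k$, and $u$ is a subsolution by \eqref{sub} and \eqref{rec}. Finally, \eqref{rec} with $i=1$ shows that $t_1\to\infty$ as $m\to\infty$. \hfill$\square$

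\subsection{A second upper bound}

Near the upper critical power the bound of Theorem \ref{ko} is not sharp, and we need another one. Note that \eqref{H1} and \eqref{H2} extend to $t\ge a$ for any $a>0$, with constants depending on $a$.

\begin{prop}\label{fast}
Assume \eqref{H2}, and let $u$ be a nonnegative subsolution. If $u(x)\ge a>0$, then
\[
\fh(u(x))\le C\,d^{-2s}u(x),\qquad C=C(N,s,\Omega,f,a).
\]
In particular, if \eqref{M} fails, then $u\equiv0$.
\end{prop}
\begin{proof}
Let $t_0=u(x)$, $w=d^{2-2s}t_0$ and $Q(t)=\int(u-t)^+d\mu$. By \eqref{mu},
\begin{equation}\label{MQ}
\int_{\{\delta<\rho\}}u\,d\mu\le Ct\rho^2+Q(t)\qquad\text{for all }\rho,t>0 .
\end{equation}
We have $Q(t)>0$ for all $t$, since otherwise letting $\rho\to0$ in \eqref{keyineq} would give $w=0$. From now on $t\ge t_0$ and $Q=Q(t)$.

{\it Step 1: $f(t)Q^s\le Ct^{1+s}$.} We may assume that $f(t)Q^s\ge t^{1+s}$. For $\tau\ge t$, define $\rho$ by $\rho^{2+2s}=Q/f(\tau)$. Then $t\rho^2\le Q$, so \eqref{weak} and \eqref{MQ} give $\mu(\{u>\tau\})\le C(Q/f(\tau))^\theta$. Integrating over $\tau>t$ and using \eqref{H2}, we find
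\[
Q\le CQ^\theta K(t)\le CQ^\theta\,t\,f(t)^{-\theta}.
\]
This is the claim, which we shall use in the form $f(t)Q/t\le Ct^sQ^{1-s}$.

{\it Step 2: $w+\int f(u\wedge t)\,d\mu\le Ct^sQ^{1-s}$.} Let $\rho^2=Q/t$. The integral over $\{\delta<\rho\}$ is at most $Cf(t)Q/t$, which is controlled by Step 1. If $\rho\le r$, the remaining terms are at most $C\rho^{-2s}Q=Ct^sQ^{1-s}$, by \eqref{keyineq} and \eqref{MQ}. If $\rho>r$, only $w$ remains, and $w\le C\rho^{2-2s}t=Ct^sQ^{1-s}$.

{\it Step 3: a differential inequality.} Set
\[
E(t)=w+\int_{t_0}^tQ(\tau)f(\tau)\,\tau^{-2}\,d\tau .
\]
By \eqref{H2}, $\int_{t_0}^bf(\tau)\tau^{-2}d\tau\le Cf(b)/b$ for $b\ge t_0$. So, at points where $u>t_0$,
\[
\int_{t_0}^t(u-\tau)^+\frac{f(\tau)}{\tau^2}\,d\tau\le Cu\,\frac{f(u\wedge t)}{u\wedge t}=C\Big[f(u\wedge t)+(u-t)^+\frac{f(t)}t\Big].
\]
Integrating with respect to $\mu$ and using Steps 1 and 2, we obtain $E\le Ct^sQ^{1-s}$, that is, $Q\ge cE^qt^{1-q}$. Therefore $E'\ge cE^qf(t)t^{-1-q}$. Since $q>1$,
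\[
t_0^{-q}\fh(t_0)=\int_{t_0}^\infty f(t)t^{-1-q}\,dt\le CE(t_0)^{1-q}=Cd^{-2s}t_0^{1-q}.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{s-lower}

In this section we assume \eqref{M}. Then $\fh$ is finite and nondecreasing, and
\[
f\le q\fh,\qquad\fh(\lambda t)\le\lambda^q\fh(t)\ \text{ for }\lambda\ge1,\qquad\fh(t)=o(t^q)\ \text{ as }t\to\infty .
\]
Moreover $f(jh_1)\in\Ld$ for all $j>0$.

\begin{lem}\label{pot}
For $x\in\Omega$ and $j>0$,
\[
\int_{\{\delta<r\}}G(x,\cdot)f(jh_1)\le Cd^{2s}\fh(jh_1(x)),\qquad\int_{\{\delta\ge r\}}G(x,\cdot)\,\delta^{-2}\le Cd^{2s-2}.
\]
Consequently, $\G f(jh_1)=o(h_1)$ as $\delta\to0$.
\end{lem}
\begin{proof}
Let $t=jh_1(x)$. By \eqref{JG} and \eqref{layer}, the first integral is at most
\[
Cd^{2s-2}\int_0^rf\big(Ct(d/\sigma)^{2-2s}\big)\,\sigma\,d\sigma\le Cd^{2s}\fh(Ct)\le Cd^{2s}\fh(t).
\]
The second integrand is at most $Cd^{-2}|x-y|^{2s-N}$ in $B(x,d)$ and at most $C|x-y|^{2s-N-2}$ outside this ball. For the last claim, note that $d^{2s}\fh(jh_1(x))=o(d^{2s-2})$, that $f(jh_1)\le\eps\delta^{-2}+C_\eps$ for every $\eps>0$, and that $\G1$ is bounded.
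\end{proof}

\begin{prop}\label{lower}
Assume \eqref{M}, and let $u$ be a large supersolution. Then
\begin{equation}\label{low1}
\fh(u)\ge c\,\delta^{-2s}u\quad\text{in }\Omega,\qquad\text{and}\qquad\int_1^\infty\fh^{\,-\theta}<\infty .
\end{equation}
If \eqref{H1} holds, then so does \eqref{KO}, and $f(u)\ge c_u\,\delta^{-2s}\Psi(\delta)$ for some $c_u>0$.
\end{prop}
\begin{proof}
{\it Step 1.} Fix $x\in\Omega$. Let $T=2u(x)>0$ and define $j$ by $jh_1(x)=2T$. Set
\[
g=f(jh_1-T),\qquad v=jh_1-T-\G g .
\]
Then $v\in\X$ by Lemma \ref{reg}, and $Lv=-T\kappa-g\le-f(v)$. Since $v\le jh_1$, Lemma \ref{comp} gives $v\le u$. At the point $x$ this reads $u(x)\le\G g(x)$.

On $\{\delta\ge r\}$ we have $jh_1\le CT$, and $g$ vanishes unless $\delta\le Cd$. So $g\le C\fh(T)d^2\delta^{-2}$ there. By Lemma \ref{pot}, $\G g(x)\le Cd^{2s}\fh(T)\le Cd^{2s}\fh(u(x))$. This proves the first claim in \eqref{low1}.

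{\it Step 2.} Let $t_1=\min u>0$. Define
\[
\varrho(t)=\min\{\delta(y):u(y)\le t\}\quad\text{for }t\ge t_1,\qquad\varrho(t)=\diam\Omega\quad\text{for }t<t_1 .
\]
The function $\varrho$ is positive and nonincreasing, it tends to $0$ at infinity, and $u>t$ on $\{\delta<\varrho(t)\}$. By \eqref{Jfar} and \eqref{layer},
\[
\T_x(u)\ge cd^{-2-2s}\int_0^r\Big(\min_{\{\delta=\sigma\}}u\Big)\sigma\,d\sigma\ge cd^{-2-2s}\int_0^\infty(r\wedge\varrho(\tau))^2\,d\tau .
\]
By Step 1, the left side of \eqref{tail} is at most $C\fh(u(x))$. Hence
\begin{equation}\label{low2}
\fh(u(x))\ge cd^{-2-2s}\int_0^\infty(d\wedge\varrho(\tau))^2\,d\tau\qquad\text{for all }x\in\Omega .
\end{equation}
In particular $Q(t):=\int_t^\infty\varrho^2$ is finite. For $t\ge t_1$, apply \eqref{low2} at a point where $u\le t$ and $\delta=\varrho(t)$. We get $\fh(t)\ge c\varrho(t)^{-2-2s}Q(t)$, that is, $\fh^{\,-\theta}\le-CQ'Q^{-\theta}$ almost everywhere. Integrating,
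\begin{equation}\label{low3}
\int_t^\infty\fh^{\,-\theta}\le CQ(t)^{1-\theta},\qquad t\ge t_1 .
\end{equation}
This completes the proof of \eqref{low1}.

{\it Step 3.} Under \eqref{H1} we have $\fh\le Cf$ on $[t_1,\infty)$. So \eqref{low3} gives \eqref{KO}, and $Q\ge cK^{1+1/s}$ on $[t_1,\infty)$. If $d<\varrho(t_1)$, let $T=\sup\{t:\varrho(t)>d\}\ge t_1$. The integral in \eqref{low2} equals $Td^2+Q(T)$, which is at least $cd^2\Psi(d)$. This proves the last claim near $\partial\Omega$. Elsewhere it holds because $u\ge t_1$.
\end{proof}

\section{Large solutions}\label{s-large}

\subsection{Existence}

\begin{lem}\label{moderate}
Assume \eqref{M}. For every $j\ge0$ there is a unique solution $u_j$ with $u_j/h_1\to j$ at $\partial\Omega$. It satisfies $u_j=jh_1-\G f(u_j)$, and $0\le u_{j'}-u_j\le(j'-j)h_1$ for $j'\ge j$. In particular $0\le u_j\le jh_1$.
\end{lem}
\begin{proof}
Weak solutions are constructed in \cite[Theorem 6]{AD}; here is a direct argument. The map $v\mapsto(jh_1-\G f(v))^+$ sends the convex set $\{v\in C(\Omega):0\le v\le jh_1\}$ into itself. By Lemma \ref{reg} and dominated convergence, it is continuous and has relatively compact range for locally uniform convergence. Let $v$ be a fixed point, given by the Schauder--Tychonoff theorem, and let $u_j=jh_1-\G f(v)$. Then $f(v)=f(u_j)$, so $u_j$ is a solution by Lemma \ref{reg}. Moreover $u_j/h_1\to j$ by Lemma \ref{pot}. The remaining claims follow from Lemma \ref{comp}, because $u_j+(j'-j)h_1$ is a supersolution and $u_0=0$.
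\end{proof}

\noindent{\it Proof of Theorem \ref{large}, parts 1 and 2.}
Assume \eqref{KO} and \eqref{M}. By Theorem \ref{ko}, $u_j$ increases as $j\to\infty$ to a locally bounded function $u_\infty\in\Ld$. This limit solves the equation in distributions, so it is a solution by Lemma \ref{reg}. It is large because $u_\infty\ge u_j$ for all $j$. By Lemma \ref{comp}, every large supersolution lies above each $u_j$, hence above $u_\infty$.

Conversely, let $u$ solve \eqref{P}. Condition \eqref{H1} implies \eqref{M}, and then Proposition \ref{lower} gives \eqref{KO}. Condition \eqref{H2} implies \eqref{KO}, and Proposition \ref{fast} gives \eqref{M}. The two-sided estimates follow from Proposition \ref{lower}, combined with Theorem \ref{ko} in the first case and with Proposition \ref{fast} in the second. \hfill$\square$

\subsection{Uniqueness}

\begin{lem}\label{mv}
Assume \eqref{KO} and \eqref{M}, and let $f$ be convex. If $v$ is a subsolution and $v\le Cu_\infty$ for some $C$, then $v\le u_\infty$.
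\end{lem}
\begin{proof}
For small $\eps>0$, the function $w=(1+\eps)u_\infty-\eps v$ is at least $u_\infty/2$, so it is large. By convexity, $(1+\eps)f(u_\infty)\le f(w)+\eps f(v)$. Hence
\[
Lw\ge-(1+\eps)f(u_\infty)+\eps f(v)\ge-f(w).
\]
By minimality $u_\infty\le w$, which means that $v\le u_\infty$.
\end{proof}

\noindent{\it Proof of Theorem \ref{large}, part 3.}
By part 2, \eqref{KO} and \eqref{M} hold. Let $v\ge0$ be a subsolution. Under \eqref{H1}, Theorem \ref{ko}, Proposition \ref{lower} and convexity give $f(v)\le Cf(u_\infty)\le f(Cu_\infty)$ for some $C\ge1$. Thus $v\le Cu_\infty$, because $f$ is strictly increasing on $[0,\infty)$.

Under \eqref{H2}, the function $\fh$ satisfies \eqref{H2} as well. At points where $v\ge u_\infty$, Proposition \ref{fast} with $a=\min u_\infty$ and Proposition \ref{lower} give
\[
c\Big(\frac v{u_\infty}\Big)^{\gamma-1}\frac{\fh(u_\infty)}{u_\infty}\le\frac{\fh(v)}v\le C\delta^{-2s}\le C\,\frac{\fh(u_\infty)}{u_\infty}.
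\]
Again $v\le Cu_\infty$. In both cases $v\le u_\infty$ by Lemma \ref{mv}. If $v$ is a large solution, the reverse inequality holds by minimality. \hfill$\square$

\subsection{Proof of Theorem \ref{power}}

Every power satisfies \eqref{H1} or \eqref{H2}. Conditions \eqref{KO} and \eqref{M} mean $p>1+s$ and $p<q$ respectively. So Theorem \ref{large} and Proposition \ref{fast} give all the claims except \eqref{const}, and they show that $u\asymp\delta^{-\alpha}$. Note that $2-2s<\alpha<2$, so the expression for $A^{p-1}$ is positive.

Let $V$ be a positive function in $C^{1,1}_{loc}(\Omega)$ which equals $\delta^{-\alpha}$ near $\partial\Omega$. Then $V\in\X$. We claim that
\begin{equation}\label{LV}
\delta^{\alpha+2s}LV\longrightarrow-A^{p-1}\qquad\text{as }\delta\to0 .
\end{equation}
Let $d_n=\delta(x_n)\to0$. Apply a similarity of ratio $1/d_n$ which sends $x_n$ to $e=e_N$ and its nearest boundary point to $0$. It maps $\Omega$ to a domain $\Omega_n$, with distance function $\delta_n$ and kernels $J_n,R_n$, and it transforms $d_n^\alpha V$ into a function $V_n$.

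The domain $\Omega_n$ contains $B(\ell_ne,\ell_n)$ and is disjoint from $B(-\ell_ne,\ell_n)$, where $\ell_n\to\infty$. Let $H=\{y_N>0\}$. A Brownian bridge between two points of $H$ almost surely either stays in $H$ or enters $\{y_N<0\}$. Hence $p_{\Omega_n}\to p_H$ pointwise, and $J_n,R_n$ converge off the diagonal to the kernels of $H$. Moreover $V_n\to y_N^{-\alpha}$ locally uniformly in $H$, and $V_n$ is bounded in $C^{1,1}(B)$, where $B=B(e,1/2)$. By \eqref{split},
\[
d_n^{\alpha+2s}LV(x_n)=(-\Delta)^s(V_n\one_B)(e)+\int_BR_n(e,\cdot)V_n-\int_{\Omega_n\setminus B}J_n(e,\cdot)V_n .
\]
The first two terms converge by dominated convergence. In the third, the set $\{\delta_n<\sigma\}$ contributes at most $C\sigma^{2-\alpha}$ for $\sigma\le\eps_0$, by \eqref{Jfar} and \eqref{layer}. On its complement dominated convergence applies. The limit is therefore
\[
\frac s{\Gamma(1-s)}\int_0^\infty\Big(1-\int_Hp_H(t,e,y)\,y_N^{-\alpha}\,dy\Big)\frac{dt}{t^{1+s}} .
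\]
A radial function $w$ on $\R^3$ solves the heat equation exactly when $|\xi|w$ solves the Dirichlet heat equation on the half-line. So this limit is the value of $(-\Delta)^s|\xi|^{-1-\alpha}$ at a unit vector $\xi\in\R^3$. The Fourier transform of powers gives the classical formula
\[
(-\Delta)^s|\xi|^{-b}=4^s\,\frac{\Gamma(\frac b2+s)\,\Gamma(\frac{3-b}2)}{\Gamma(\frac b2)\,\Gamma(\frac{3-b}2-s)}\,|\xi|^{-b-2s},\qquad\xi\in\R^3\setminus\{0\},\ 0<b<3 .
\]
The choice $b=1+\alpha$ proves \eqref{LV}.

Recall that $\alpha+2s=\alpha p$, that $LV$ is locally bounded and that $L1=\kappa\ge c$. If $a>A$, then by \eqref{LV} the function $aV+k$ is a large supersolution for a large constant $k$. So $u\le aV+k$. If $0<a<A$, then $aV-k$ is a subsolution for large $k$, and it is bounded by $Cu$. So $aV-k\le u$ by Lemma \ref{mv}. Letting $a\to A$ gives \eqref{const}. \hfill$\square$

\section{Oscillating nonlinearities}\label{s-osc}

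We prove Theorem \ref{ball}. Here $\Omega$ is a ball. By \eqref{Jfar} and \eqref{layer}, every radial function $g\ge0$ satisfies
\begin{equation}\label{rad}
\int_{\{\delta<\rho\}}g\,J(x,\cdot)\asymp d^{-2-2s}\int_{\{\delta<\rho\}}g\,\delta,\qquad0<\rho\le r .
\end{equation}

\noindent{\it Proof of 1.} The truncation $f_n(t)=f(t\wedge n)$ satisfies \eqref{M}. The corresponding solutions $u_{n,j}$ of Lemma \ref{moderate} are radial, by uniqueness. Their $\Ld$ norm is continuous in $j$ and vanishes at $j=0$. It is unbounded in $j$, because $u_{n,j}\ge jh_1-f(n)\G1$. So we can select one of them, call it $v_n$, with $\|v_n\|_{\Ld}=m$.

The constant in \eqref{mean} does not depend on the nonlinearity, so $v_n\le Cm\,\delta^{-N-1}$. By Lemma \ref{reg}, a subsequence converges in $C^{2s+\eps}_{loc}(\Omega)$ to a radial function $u\ge0$. By Fatou's lemma, $\nu:=m-\|u\|_{\Ld}\ge0$. For $x\in\Omega$ and $\rho\le r$, formula \eqref{L} and local convergence give
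\[
Lu(x)+f(u(x))=\lim_{n\to\infty}\int_{\{\delta<\rho\}}(v_n-u)\,J(x,\cdot),\qquad
\lim_{n\to\infty}\int_{\{\delta<\rho\}}v_n\delta=\nu+\int_{\{\delta<\rho\}}u\,\delta .
\]
Using \eqref{rad} and letting $\rho\to0$, we obtain
\begin{equation}\label{defect}
c\nu\,\delta^{-2-2s}\le Lu+f(u)\le C\nu\,\delta^{-2-2s}.
\end{equation}

Suppose that $\nu>0$. The first part of Lemma \ref{touch} then gives $f(u)+C\delta^{-2s}u\ge c\nu\delta^{-2-2s}$ in $\Omega$. Hence $u>t$ on $\{\delta^2<c\,\omega(t)\}$, where $\omega(t)=\min\{f(t)^{-\theta},1/t\}$ and $c$ depends on $\nu$. Since $u\in\Ld$, this forces $\int_1^\infty\omega<\infty$. As $\omega$ is nonincreasing, it follows that $t\omega(t)\to0$. So $\omega=f^{-\theta}$ for large $t$, and \eqref{KO} holds, contrary to our assumption.

Therefore $\nu=0$. By \eqref{defect}, $u$ is a solution with $\|u\|_{\Ld}=m$. It is positive by Lemma \ref{comp}.

\medskip\noindent
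{\it Proof of 2.} Let $x_0$ be the centre of the ball. Proposition \ref{key} at $x_0$ gives
\[
\Phi(\rho):=u(x_0)+\int_{\{\rho\le\delta<r_{x_0}\}}f(u)\,\delta\ \le\ C\rho^{-2s}\int_{\{\delta<\rho\}}u\,\delta,\qquad0<\rho\le r_{x_0}.
\]
By \eqref{rad}, $\T_x(u)\ge cd^{-2}\Phi(r_x)$ for every $x\in\Omega$. Put $w=\delta^{2-2s}u$. Since $f(t)\le C(1+t^q)$ and $(2-2s)q=2$, inequality \eqref{tail} yields
\begin{equation}\label{w}
d^2+w(x)^q+w(x)\ge c\,\Phi(r_x).
\end{equation}
As $\Phi\ge u(x_0)>0$, the function $w$ is bounded below by a positive constant near $\partial\Omega$. Because \eqref{M} fails, this implies that $\Phi(\rho)\to\infty$ as $\rho\to0$. Then \eqref{w} shows that $w\to\infty$ at $\partial\Omega$.

\medskip\noindent
{\it The example.} Define $f$ by $f(1)=1$ and $tf'(t)/f(t)=\gamma(t)$, where $\gamma:(0,\infty)\to[1+s,q]$ is smooth, equals $1+s$ on $(0,1]$, and satisfies $|t\gamma'(t)|\le s$. Then $f(t)\le t^q$ for $t\ge1$, and $f$ is convex because $t^2f''/f=\gamma^2-\gamma+t\gamma'>0$. We let $\gamma$ alternate between its two extreme values infinitely many times. Each time, we keep $\gamma=1+s$ until $\int f^{-\theta}$ has increased by $1$, and we keep $\gamma=q$ until $\int f(t)t^{-1-q}dt$ has increased by $1$. This is possible because on these intervals the respective integrands are constant multiples of $1/t$. Both \eqref{KO} and \eqref{M} then fail. \hfill$\square$

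\appendix
\section{Appendix: the restricted fractional Laplacian}

We prove Theorem \ref{restr}. All functions are extended by zero outside $\Omega$.

\subsection{The upper end of the range}

Suppose that $p\ge(1+s)/(1-s)$. Then $p>1+2s$ and $\alpha=2s/(p-1)\le1-s$. We have $(-\Delta)^s\eta_\rho\ge0$ on $\{\delta\ge\rho\}$ and $(-\Delta)^s\eta_\rho\ge-C\rho^{-2s}$ everywhere. Testing the equation against $\eta_\rho$ gives
\[
\int_{\{\delta\ge\rho\}}u^p\le C\rho^{-2s}\int_{\{\delta<\rho\}}u .
\]
Fix a small $\ell>0$ and let $M=\int_{\{\delta<\ell\}}u$. For all $\rho,t>0$, the set $\{u>t,\ \delta<\ell\}$ has measure at most $C\rho+C\rho^{-2s}Mt^{-p}$. Optimizing in $\rho$, its measure is at most $C(Mt^{-p})^{1/(1+2s)}$. As in the proof of Theorem \ref{ko}, it follows that
\[
M\le CT\ell+CT^{(1+2s-p)/(2s)}\qquad\text{for all }T>0 .
\]
The choice $T=\ell^{-\alpha}$ gives $M\le C\ell^{1-\alpha}\le C\ell^s$. But $\delta^{1-s}u\to\infty$ implies that $M/\ell^s\to\infty$ as $\ell\to0$, a contradiction.

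\subsection{The lower end of the range}

Suppose that $p\le1+2s$. We use the following facts from \cite{CS,A1}. There is a function $h\asymp\delta^{s-1}$ with $(-\Delta)^sh=0$ in $\Omega$. The Green function of $(-\Delta)^s$ in $\Omega$ satisfies
\[
G_0(x,y)\le C\min\{|x-y|^{2s-N},\ \delta(x)^s\delta(y)^s|x-y|^{-N}\}.
\]
If $g$ is locally H\"older continuous and $g\delta^s\in L^1(\Omega)$, its Green potential $\G_0g$ solves $(-\Delta)^s\G_0g=g$ in $\Omega$.

Fix $x$ close to $\partial\Omega$, so that $u(x)\ge1$. Let $T=2u(x)$, $jh(x)=2T$ and $g=((jh-T)^+)^p$. Then
\[
g\le CT^p(d/\delta)^{(1-s)p}\,\one_{\{\delta\le Cd\}},\qquad(1-s)p<1+s .
\]
Treating $B(x,d/2)$ separately and using the upper bound in \eqref{layer}, we get
\[
\G_0g(x)\le CT^p\Big(d^{2s}+d^{s-1}\int_0^{Cd}\sigma^s(d/\sigma)^{(1-s)p}\,d\sigma\Big)\le CT^pd^{2s}.
\]
The function $v=jh-T\one_\Omega-\G_0g$ satisfies $(-\Delta)^sv\le-g\le-(v^+)^p$ in $\Omega$, and $v\le u$ near $\partial\Omega$. As in Lemma \ref{comp}, $v-u$ cannot have a positive maximum, so $v\le u$. At the point $x$ this gives
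\[
u(x)\le\G_0g(x)\le Cd^{2s}u(x)^{1+2s}.
\]
Hence $u\ge c/\delta$ near $\partial\Omega$, which contradicts $u\in L^1(\Omega)$. \hfill$\square$

\end{document}
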